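\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Enumerative problems without real solutions]
{Enumerative problems without real solutions in odd dimensional projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We construct open sets of real configurations in $\p^{2r-1}$ for which none
of the finitely many rational curves meeting the configuration is real.

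The model is the count of rational curves of degree $d$ through $2d$ points
of $\p^3$. Its signed real version \cite{Wel05} vanishes when $d$ is even.
Mikhalkin for $d=4$ (see \cite[2.6]{Wel05}) and Koll\'ar for all even $d$
\cite[Thm.10]{Kol15} showed that the real curves can in fact be absent.
Koll\'ar places the points on an elliptic quartic. That construction was
turned into a formula for the invariants in \cite{BG16, Din19}, and Nguyen
\cite{Ngu26} carried the non-existence theorem over to further del Pezzo
threefolds. In higher dimensions, Georgieva and Zinger \cite{GZ17} determined
which signed counts with conjugate constraints vanish, and
\cite[Sec.4]{Kol15} has examples involving lines and conics.

Our first result extends the even degree phenomenon to every odd dimension.
For all $r\geq 2$ and all even $d$, there is an open set of real
configurations of $2$ points and $2d-2$ linear subspaces of dimension $r-2$
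in $\p^{2r-1}$ that are met by no real rational curve of degree $d$; see
Theorem \ref{planes.thm}. The case $r=2$ is the problem in $\p^3$. When $r$
is even, the parity condition on $d$ is also necessary.

The other results concern points alone. The problem of passing a rational
curve of degree $d$ through $k$ points of $\p^{2r-1}$ has expected dimension
$0$ exactly when
$$
d=m(r-1)+1\quad\mbox{and}\quad k=mr+2
$$
for some integer $m\geq 0$. For even $m$ there is always a real solution, by
\cite{GZ17}. One would like to know that for every odd $m$ there are general
real point sets without real solutions. For $r=2$ this is Koll\'ar's theorem.
We prove it for $r=3$ in Theorem \ref{P5.thm}. Thus \emph{in $\p^5$ such point
sets exist if and only if $d\equiv 3 \bmod 4$.} We also prove it for every
$r$ in the first non-trivial case $m=3$, with any admissible number of real
points; see Theorem \ref{m=3.thm}. The cases with $r\geq 4$ and $m\geq 5$
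remain open. So does the case of $d\geq 6$ conjugate pairs in $\p^3$, which
was left open in \cite{Kol15}.

As in \cite{Wel07, Kol15}, we move the constraints onto a hypersurface and
apply B\'ezout's theorem. The difference is that our hypersurface is singular
and hyperbolic, and one real point is kept inside its hyperbolicity cone. A
real curve through that point has to cross the hypersurface more often than
the non-real constraints allow. We use a quadric cone in Section
\ref{cone.sec} and the secant cubic of the Veronese surface in Section
\ref{P5.sec}. The main work is to exclude curves with components inside the
hypersurface, and the estimates for this are in Section \ref{orbit.sec}.
Section \ref{gale.sec} rests on a different idea, a positivity property of
quadrics of rank $3$.

\section{Rational curves and group orbits}\label{orbit.sec}

\begin{defn}
A \emph{chain} is a reduced, connected curve in $\p^n_{\C}$ all of whose
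irreducible components are rational. The components may be singular and may
meet in any pattern. A \emph{configuration} is a finite set $S$ of linear
subspaces of $\p^n_{\C}$. A chain \emph{meets} $S$ if it intersects every
member of $S$.

A chain or a configuration is \emph{real} if it is invariant under complex
conjugation. In particular, a real chain need not have real points. The
\emph{type} of a real configuration records the number of real members and of
conjugate pairs in each dimension. The real configurations of one type form a
manifold, on which we use the Euclidean topology.
\end{defn}

The following observation, taken from the proof of \cite[Thm.10]{Kol15},
reduces each of our theorems to finding a single configuration.

\begin{lem}\label{open.lem}
The real configurations of a given type that are met by no real chain of
degree $\leq d$ form an open set.
\end{lem}

Proof. Let $S_j\to S$, and let $C_j$ be a real chain of degree $\leq d$
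meeting $S_j$. The Chow variety is compact, so a subsequence of the $C_j$
converges to a conjugation invariant $1$-cycle. Its support meets $S$, and it
is a chain by \cite[II.2.2]{Kol96}. \qed

\begin{say}[General configurations]\label{general.say}
Let $G\subset \PGL_{n+1}(\C)$ be a connected algebraic subgroup with finitely
many orbits on $\p^n$. Let $X_1,\dots,X_k$ be $G$-orbits of linear subspaces,
and let $S=\{\Lambda_1,\dots,\Lambda_k\}$ be given by a general point of
$X_1\times\cdots\times X_k$. We assume that the $\Lambda_j$ are pairwise
disjoint. All degrees are bounded in advance, so only finitely many
generality conditions are needed. We impose them on all subsets of $S$ too.

Set
$$
w(S,e):=(n+1)e-\sum_{\Lambda\in S}(n-1-\dim\Lambda),\qquad
v(S,e):=w(S,e)+n-3.
$$
Thus $v(S,e)$ is the expected dimension of the family of rational curves of
degree $e$ meeting $S$. For $e\geq 1$ let $Z(S,e)\subset \p^n$ be the union
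of all chains of degree $e$ that meet $S$. It is a constructible set.

We call $(S,e)$ \emph{regular} if the irreducible components of these chains
form a family of dimension $\leq v(S,e)$. (A family of negative dimension is
empty.) In this case
$$
\dim Z(S,e)\leq v(S,e)+1.
\eqno{(\ref{general.say}.1)}
$$

If an orbit $X$ is invariant under conjugation, then the pairs
$(\Lambda,\bar\Lambda)$ are Zariski dense in $X\times X$, since they form the
nonempty real locus of a real structure on this smooth irreducible variety.
So a general configuration can be chosen to consist of conjugate pairs.
\end{say}

\begin{say}[Branches]\label{branch.say}
Let $C$ be a chain of degree $e$ meeting $S$. Fix an irreducible component
$C_0$, of degree $e_0$, with normalization $f:\p^1\to C_0$. We attach to
$C_0$ a list of \emph{branches} $B_i$, each with a degree $e_i$, a subset
$S_i\subset S$ and a set $Z_i\supset B_i$.

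The \emph{proper} branches are the connected components of the union of the
other irreducible components of $C$. Each member of $S$ that intersects a
proper branch is assigned to one branch that it intersects. This defines
$S_i$, and we put $e_i:=\deg B_i$ and $Z_i:=Z(S_i,e_i)$.

Each remaining member $\Lambda\in S$ is a \emph{trivial} branch, with
$B_i=Z_i:=\Lambda$, $S_i:=\{\Lambda\}$ and $e_i:=0$.

The branches are pairwise disjoint and all of them intersect $C_0$. Hence
there are distinct points $t_i\in\p^1$ with $f(t_i)\in B_i$. Let $O_i$ be the
$G$-orbit of $f(t_i)$, and let $O_0$ be the orbit that contains a general
point of $C_0$. The data $e_0,O_0,(S_i,e_i,O_i)$ take finitely many values,
so we may fix them when estimating dimensions.
\end{say}

\begin{lem}\label{dim.lem}
For general $S$, consider the curves $C_0$ with given data as in
(\ref{branch.say}).
\begin{enumerate}
\item If $O_0$ is the open orbit, they form a family of dimension at most
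$$
(n+1)e_0+n-3-\sum_i(n-1-\dim Z_i).
$$
\item Let $W$ be a $G$-equivariant resolution of the closure of $O_0$, and
let $I$ be any set of branches. The curves $C_0$ whose lift to $W$ has
anticanonical degree $\kappa$ form a family of dimension at most
$\kappa+\dim W-3-\sum_{i\in I}c_i$, where
$$
c_i:=
\begin{cases}
\dim O_i-\dim (Z_i\cap O_i)-1 & \mbox{if } O_i=O_0,\\
\dim O_i-\dim (Z_i\cap O_i) & \mbox{if } O_i\neq O_0.
\end{cases}
$$
\end{enumerate}
\end{lem}

Proof. In case (1) let $I$ consist of all branches. Let $M$ be the space of
tuples $\bigl(f,(t_i)_{i\in I}\bigr)$ such that $f:\p^1\to\p^n$ is birational
onto a curve with the given $e_0$ and $O_0$ (and $\kappa$, in case (2)), the
$t_i$ are distinct, and $f(t_i)\in O_i$. This space does not depend on $S$.
Let $M_S\subset M$ be defined by the conditions $f(t_i)\in Z_i$.

The sets $S_i$ are disjoint, so $G^I$ acts on the space of configurations by
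moving $S_i$ with the $i$th factor. Replacing $S_i$ by $g_iS_i$ replaces $Z_i$
by $g_iZ_i$. The group $G^I$ is transitive on $\prod_{i\in I}O_i$. By
Kleiman's theorem \cite[Thm.2]{Kle74}, the inequality
$$
\dim M_S\leq \dim M-\sum_{i\in I}\bigl(\dim O_i-\dim(Z_i\cap O_i)\bigr)
\eqno{(\ref{dim.lem}.3)}
$$
therefore holds on a dense subset of every $G^I$-orbit of configurations. It
is a constructible condition, so it holds for general $S$. Each $C_0$ has a
$3$-dimensional family of parametrizations, hence the $C_0$ form a family of
dimension $\leq \dim M_S-3$. It remains to bound $\dim M$.

In case (1), fix the $t_i$. The tangent space at $f$ to the scheme of maps
with $f(t_i)\in O_i$ is $H^0(\p^1,\cT)$, where $\cT\subset f^*T_{\p^n}$ is the
sheaf of sections whose value at each $t_i$ is tangent to $O_i$. The Lie
algebra of $G$ gives sections of $\cT$ that generate it at a general point.
So all summands of $\cT$ have degree $\geq 0$, and
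$$
h^0(\cT)=\deg\cT+n=(n+1)e_0+n-\sum_i(n-\dim O_i).
$$
Adding one parameter for each $t_i$ and using (\ref{dim.lem}.3) gives (1).

In case (2), the pull-back of $T_W$ by the lift of $f$ is generically
generated by sections for the same reason. Thus the maps $f$ depend on at
most $\kappa+\dim W$ parameters. For given $f$, the point $t_i$ moves in one
parameter if $O_i=O_0$, and has finitely many positions otherwise. Now (2)
follows from (\ref{dim.lem}.3). \qed

\begin{prop}\label{open.orbit.prop}
Let $S$ be general, and assume that $(S',e)$ is regular for all $S'\subset S$
and $1\leq e<d$.
\begin{enumerate}
\item Consider the chains of degree $d$ meeting $S$. Those of their
components that intersect the open orbit form a family of dimension
$\leq v(S,d)$. If only reducible chains are allowed, the dimension is
$\leq v(S,d)-1$.
\item If $v(S,d)=n-1$ and $x\in\p^n$ is general, then every chain of degree
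$\leq d$ that meets $S$ and contains $x$ is irreducible, has degree $d$ and
is smooth at $x$.
\end{enumerate}
\end{prop}

Proof. For a trivial branch, $\dim Z_i-(n-1)=w(S_i,0)$. For a proper branch,
(\ref{general.say}.1) gives $\dim Z_i-(n-1)\leq w(S_i,e_i)-1$. Since
$w(S,d)=(n+1)e_0+\sum_i w(S_i,e_i)$, the bound (\ref{dim.lem}.1) is at most
$v(S,d)$ minus the number of proper branches. This proves (1).

In (2) we have $v(S,e)<0$ for $e<d$, so no chain of smaller degree meets $S$.
By (1), the reducible chains of degree $d$ cover a subset of dimension
$\leq n-1$ of the open orbit. The irreducible ones that intersect the open
orbit form a family of dimension $\leq n-1$, and each has finitely many
singular points. So these singular points also lie in a subset of dimension
$\leq n-1$. Take $x$ in the open orbit and outside both subsets. \qed

\medskip

To prove regularity by induction on the degree, we therefore only need to
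examine components that lie in the complement of the open orbit.

\section{Even degree rational curves in $\p^{2r-1}$}\label{cone.sec}

\begin{say}[A quadric cone]\label{cone.say}
Let $n=2r-1\geq 3$. Let $Q\subset\p^n$ be the cone with equation
$$
q:=x_1^2-x_2^2-\cdots-x_n^2=0
$$
and vertex $o=(1{:}0{:}\cdots{:}0)$. Let $G$ be the identity component of the
stabilizer of $Q$. It contains $\SO(q)$ and the maps that replace $x_0$ by
$\sum a_ix_i$ with $a_0\neq 0$. Its orbits are $\{o\}$, $Q\setminus\{o\}$ and
$\p^n\setminus Q$.

The $(r-2)$-planes in $Q\setminus\{o\}$ are the graphs of linear forms over
the maximal linear subspaces of the odd dimensional smooth quadric
$Q\cap(x_0=0)$. They form a single $G$-orbit. Two general ones are disjoint
by Kleiman's theorem, since $2(r-2)<\dim Q$.

Let $S$ consist of $k$ general $(r-2)$-planes in $Q$ and possibly the point
$o$. With $\delta:=2e-k$ we have
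$$
v(S,e)=
\begin{cases}
r\delta+2r-4 & \mbox{if } o\notin S,\\
r\delta-2 & \mbox{if } o\in S.
\end{cases}
\eqno{(\ref{cone.say}.1)}
$$
\end{say}

\begin{prop}\label{cone.prop}
The pairs $(S,e)$ of (\ref{cone.say}) are regular for all $e\geq 1$.
\end{prop}

Proof. We use induction on $e$, treating both kinds of $S$ together. By
(\ref{open.orbit.prop}.1) it is enough to bound the dimension $D$ of a
nonempty family of components $C_0\subset Q$ with fixed data. Here
$O_0=Q\setminus\{o\}$.

Let $\pi:W\to Q$ be the blow-up of $o$, with exceptional divisor $E$. Then
$\dim W=2r-2$ and $-K_W=\pi^*\cO(2r-2)-(2r-4)E$. In the notation of
(\ref{dim.lem}.2),
$$
\kappa+\dim W-3\leq
\begin{cases}
(2r-2)e_0+2r-5 & \mbox{always},\\
(2r-2)e_0-1 & \mbox{if } o\in C_0.
\end{cases}
\eqno{(\ref{cone.prop}.1)}
$$

For each branch set $\delta_i:=2e_i-k_i$, where $k_i$ is the number of members
of $S_i$ other than $o$. Then $\delta=2e_0+\sum\delta_i$. The induction
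hypothesis and (\ref{cone.say}.1) give the following.
\begin{enumerate}
\item[(a)] A proper branch has $r\delta_i+2r-4\geq 0$, so $\delta_i\geq -1$.
If $\delta_i=-1$, then $\dim Z_i\leq r-3$.
\item[(b)] A proper branch through $o$ meets $S_i\cup\{o\}$, so
$r\delta_i-2\geq 0$ and $\delta_i\geq 1$. If $o\in S_i$, then
$\dim Z_i\leq r\delta_i-1$.
\end{enumerate}
A trivial branch is either $o$, with $\delta_i=0$, or an $(r-2)$-plane not
containing $o$, with $\delta_i=-1$.

Thus every branch with $\delta_i<0$ has $\delta_i=-1$, $O_i=O_0$ and
$\dim Z_i\leq r-2$, hence $c_i\geq r-1$. Let $I$ be the set of these branches
and put $\delta_0:=2e_0-|I|$. Note that $\delta_0\leq\delta$. From
(\ref{dim.lem}.2) and (\ref{cone.prop}.1) we get
$$
0\leq D\leq (r-1)\delta_0+2r-5.
\eqno{(\ref{cone.prop}.2)}
$$
This forces $\delta_0\geq -1$, and so
$D\leq r\delta_0+2r-4\leq r\delta+2r-4$. We are done if $o\notin S$.

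If $o\in S$ and $o\in C_0$, the second line of (\ref{cone.prop}.1) gives
$0\leq D\leq (r-1)\delta_0-1$. Hence $\delta_0\geq 1$ and
$D\leq r\delta_0-2\leq r\delta-2$.

If $o\in S$ and $o\notin C_0$, then $o\in S_j$ for a proper branch $B_j$ with
$O_j=O_0$. By (b) we have $j\notin I$ and $c_j\geq 2r-2-r\delta_j$. Adding
this branch to $I$ changes (\ref{cone.prop}.2) into
$$
D\leq (r-1)\delta_0+r\delta_j-3\leq r(\delta_0+\delta_j)-2\leq r\delta-2,
$$
where the middle step uses $\delta_0\geq-1$. \qed

\begin{thm}\label{planes.thm}
Let $r\geq 2$ and let $d\geq 2$ be even. Consider real configurations in
$\p^{2r-1}$ made up of $2$ real points and $d-1$ conjugate pairs of
$(r-2)$-planes. There is a nonempty open set of them that are met by no real
chain of degree $\leq d$.
\end{thm}

Proof. Let $S$ consist of $o$ and $d-1$ general conjugate pairs of
$(r-2)$-planes in $Q$. Each plane is disjoint from its conjugate, so it has
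no real points. By (\ref{cone.say}.1), $v(S,d)=2r-2=n-1$. Choose a general
real point $x$ with $q(x)>0$. By (\ref{open.lem}) it suffices to show that no
real chain $C$ of degree $\leq d$ meets $S\cup\{x\}$.

By (\ref{cone.prop}) and (\ref{open.orbit.prop}.2), such a $C$ is irreducible
of degree $d$ and smooth at $x$. Its normalization therefore has a real
point, and $C$ is parametrized by real binary forms $f_0,\dots,f_n$ of degree
$d$ without common zeros.

The form $q(f_1,\dots,f_n)$ has degree $2d$, and it is nonzero because
$q(x)>0$. The planes account for $2d-2$ distinct non-real zeros. Each
preimage of $o$ is a zero of order $\geq 2$. Hence $o$ has exactly one
preimage, which must be real, and there are no further zeros.

Write $f_i=\ell g_i$ for $i\geq 1$, where $\ell$ is a real linear form
vanishing at that preimage. Then $q(g_1,\dots,g_n)$ has no zero on
$\R^2\setminus\{0\}$, and it is positive there since $q(x)>0$. So
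$$
g_1^2\geq q(g_1,\dots,g_n)>0\quad\mbox{on}\quad\R^2\setminus\{0\}.
$$
This is impossible, since $g_1$ is a real form of odd degree $d-1$. \qed

\medskip

For $r=2$ this is a new construction of configurations in $\p^3$ with $2$
real points. When $d\geq 6$ they lie on no quadric, and in particular on no
elliptic quartic.

\begin{say}[Complex solutions]
The problem in (\ref{planes.thm}) has complex solutions for all $d\geq 3$.
Take a smooth curve $C$ of bidegree $(1,d-1)$ on a smooth quadric surface in
$\p^3\subset\p^n$. By \cite[Prop.3.1]{BG16} its normal bundle in $\p^n$ is
$\cO(2d-1)^2\oplus N_1\oplus N_2$ with $N_1\cong N_2\cong\cO(d)^{r-2}$.

Choose $2$ points on $C$, and choose $(r-2)$-planes through $2d-2$ other
points of $C$, half of them in the direction of $N_1$ and half in the
direction of $N_2$. The normal fields that preserve these incidences form the
sheaf $\cO(-1)^{n-1}$, which has no cohomology. Thus $C$ deforms along with
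any small deformation of the constraints.
\end{say}

\begin{say}[Parity]\label{parity.say}
Consider a problem of expected dimension $0$ for rational curves of degree
$d$ in $\p^{2r-1}$, whose constraints are general conjugate pairs of linear
subspaces. By \cite[Cor.1.4]{GZ17}, if $d$ and the codimensions of all the
subspaces are odd, then the signed number of real solutions is odd. The
non-real solutions come in pairs, so the number of complex solutions is odd
too. It follows that a general real configuration of subspaces of these
dimensions has a real solution, whatever its type.

An $(r-2)$-plane in $\p^{2r-1}$ has codimension $r+1$. Hence, for even $r$,
the conclusion of (\ref{planes.thm}) fails for every odd $d$.
\end{say}

\section{Real point sets in $\p^5$}\label{P5.sec}

\begin{say}[The Veronese surface]\label{ver.say}
View $\p^5$ as the space of symmetric $3\times 3$ matrices up to scalars,
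with the action of $G=\PGL_3(\C)$ by congruence. The matrices of rank $1$
form the Veronese surface $V$, and those of rank $\leq 2$ form the cubic
$\Sigma=(\det=0)$. The orbits are $V$, $\Sigma\setminus V$ and
$\p^5\setminus\Sigma$.

Let $S$ consist of $k$ general points of $V$. With $\delta:=3e-2k$ we have
$v(S,e)=2\delta+2$.
\end{say}

\begin{prop}\label{ver.prop}
The pairs $(S,e)$ of (\ref{ver.say}) are regular for all $e\geq 1$. If
$\delta\leq 1$, then no chain of degree $e$ through $S$ has a component
contained in $V$.
\end{prop}

Proof. We prove both claims by induction on $e$. By
(\ref{open.orbit.prop}.1), we only need to consider a nonempty family of
components $C_0\subset\Sigma$ with fixed data. Let $D$ be its dimension.

For each branch set $\delta_i:=3e_i-2|S_i|$, so that
$\delta=3e_0+\sum\delta_i$. A trivial branch has $\delta_i=-2$. By induction,
a proper branch has $\delta_i\geq -1$, and if $\delta_i=-1$ then $Z_i$ is a
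finite union of curves, none of them contained in $V$.

Let $I$ be the set of branches with $\delta_i<0$. Then
$$
3e_0-2|I|\leq\delta,
\eqno{(\ref{ver.prop}.1)}
$$
and for $i\in I$ the set $Z_i$ has dimension $\leq 1$ and $Z_i\cap V$ is
finite.

Suppose that $O_0=V$. Take $W=V\cong\p^2$. Then $\kappa=3e_0/2$, and $c_i=1$
for $i\in I$. By (\ref{dim.lem}.2) and (\ref{ver.prop}.1),
$$
0\leq D\leq \tfrac32e_0-1-|I|\leq\tfrac12\delta-1.
$$
So $\delta\geq 2$, which is the second claim, and $D\leq 2\delta+2$.

Suppose that $O_0=\Sigma\setminus V$. Take
$$
W:=\{(A,y)\in\p^5\times\p^2 : Ay=0\}.
$$
This is a $\p^2$-bundle over $\p^2$ and an equivariant resolution of
$\Sigma$. It is cut out by $3$ equations of bidegree $(1,1)$, so
$-K_W=\cO(3,0)|_W$ and $\kappa=3e_0$. For $i\in I$ we have $c_i=2$ if $O_i=V$,
and $c_i\geq 4-1-1=2$ if $O_i=O_0$. Therefore
$$
0\leq D\leq 3e_0+1-2|I|\leq\delta+1.
$$
In particular $\delta+1\geq 0$, and so $D\leq 2\delta+2$. \qed

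\begin{thm}\label{P5.thm}
Let $m\geq 1$ be odd. Consider real sets of $3m+2$ points in $\p^5$ with
exactly one real point. There is a nonempty open set of them that lie on no
real chain of degree $\leq 2m+1$.
\end{thm}

Proof. Put $d=2m+1$. Since $3m+1$ is even, we can choose a general set
$S\subset V$ of $3m+1$ points that consists of conjugate pairs of non-real
points. Here $\delta=1$ and $v(S,d)=4$. Let $x$ be given by a general real
positive definite matrix. By (\ref{open.lem}) it suffices to show that
$S\cup\{x\}$ lies on no real chain $C$ of degree $\leq d$.

By (\ref{ver.prop}) and (\ref{open.orbit.prop}.2), such a $C$ is irreducible
of degree $d$ and smooth at the real point $x$. So it is parametrized by a
symmetric matrix $A(s,t)$ of real binary forms of degree $d$ without common
zeros. We may assume that $A(1,0)$ is positive definite.

The form $\det A$ is nonzero and has degree $6m+3$. At every point of $\p^1$,
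its order of vanishing is at least the corank of $A$. The preimages of the
points of $S$ are non-real, and $A$ has corank $2$ there. This accounts for
$6m+2$ zeros. Hence $\det A$ has at most one zero on $\R\p^1$, counted with
multiplicity.

On the other hand, $d$ is odd, so $A(-1,0)=-A(1,0)$ is negative definite.
Each of the three ordered eigenvalues of $A(\cos\theta,\sin\theta)$ therefore
vanishes for some $\theta\in(0,\pi)$. The coranks of $A$ along $\R\p^1$ add
up to at least $3$, a contradiction. \qed

\section{Other examples with point constraints}\label{gale.sec}

For $m=3$ we have $k=d+4$. In this case the Gale transform (see \cite{EP00})
turns a rational curve through the points into a quadric of rank $3$ through
the transformed points. We begin with the problem for quadrics.

\begin{prop}\label{rank3.prop}
Let $N\geq 2$ and $k\geq 2N+2$, and let $\sigma$ be a permutation of
$\{1,\dots,k\}$ with $\sigma^2=1$. There are vectors $y_1,\dots,y_k$ spanning
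$\C^{N+1}$, with $y_{\sigma(i)}=\bar y_i$, such that no nonzero real quadratic
form of rank $\leq 3$ vanishes at all of them.
\end{prop}

Proof. Choose distinct $a_i\in\C$ with $a_{\sigma(i)}=\bar a_i$. Set
$$
u(a):=\prod_i(a-a_i),\qquad b_i:=\int_0^1\frac{u(a)}{a-a_i}\,da.
$$
For a polynomial $h$ of degree $\leq k-2$, Lagrange interpolation gives
$$
\sum_i\frac{h(a_i)}{u'(a_i)}=0\qquad\mbox{and}\qquad
\sum_i\frac{b_ih(a_i)}{u'(a_i)}=\int_0^1h(a)\,da.
\eqno{(\ref{rank3.prop}.1)}
$$
Let $\gamma(a):=(1,a,\dots,a^N)$. For small $\epsilon>0$ the vectors
$$
y_i(\epsilon):=\gamma(a_i)+\epsilon\, b_i\,\gamma''(a_i)
$$
span $\C^{N+1}$ and satisfy the reality condition. We claim that they have
the required property if $\epsilon$ is small enough.

Otherwise, for a sequence $\epsilon\to 0$ there are real symmetric bilinear
forms $B_\epsilon$ of norm $1$ and rank $\leq 3$ with
$B_\epsilon\bigl(y_i(\epsilon),y_i(\epsilon)\bigr)=0$ for all $i$. We may
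assume that they converge to a form $B\neq 0$ of rank $\leq 3$. The
polynomial $B(\gamma,\gamma)$ has degree $\leq 2N$ and vanishes at every
$a_i$, so it is zero. Differentiating twice, we get
$$
B(\gamma,\gamma')=0\qquad\mbox{and}\qquad
B(\gamma',\gamma')=-B(\gamma,\gamma'').
$$

Now divide the $i$th equation for $B_\epsilon$ by $u'(a_i)$ and sum over $i$.
Since $2N\leq k-2$, (\ref{rank3.prop}.1) gives
$$
2\epsilon\int_0^1B_\epsilon(\gamma,\gamma'')\,da+O(\epsilon^2)=0.
$$
Dividing by $\epsilon$ and passing to the limit, we obtain
$$
\int_0^1B(\gamma',\gamma')\,da=0.
\eqno{(\ref{rank3.prop}.2)}
$$

Let $\beta(a)$ be the image of $\gamma(a)$ in $\R^{N+1}/\ker B$. This is a
polynomial curve of null vectors, and its values on any interval span the
quotient. Thus $B$ is indefinite of rank $2$ or $3$. After a change of sign,
$B$ has exactly one negative square. On the orthogonal complement of a
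nonzero null vector $\beta(a)$, the form is then positive semidefinite and
vanishes only on multiples of $\beta(a)$.

Since $\beta'$ is orthogonal to $\beta$, the integrand in
(\ref{rank3.prop}.2) is nonnegative, hence zero. So $\beta'$ is proportional
to $\beta$ wherever $\beta\neq 0$ on $[0,1]$. Then $\beta$ spans only a line,
a contradiction. \qed

\medskip

The polynomial $B(\gamma',\gamma')$ is, up to a constant, the value of the
second Gaussian map of the rational normal curve on $B$. Its constant sign
reflects the known formula for that map on quadrics of small rank; compare
\cite{CF09}.

\begin{thm}\label{m=3.thm}
Let $r\geq 2$. For every type of real sets of $3r+2$ points in $\p^{2r-1}$,
there is a nonempty open set of them that lie on no real chain of degree
$\leq 3r-2$.
\end{thm}

Proof. Put $n=2r-1$, $k=3r+2$, $d=k-4$ and $N=r+1$. Then $k\geq 2N+2$.
Describe the type by a permutation $\sigma$ as in (\ref{rank3.prop}), and
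give $\C^k$ the real structure $(c_i)\mapsto(\bar c_{\sigma(i)})$.

For a real subspace $K\subset\C^k$ of dimension $N+1$, coordinatewise
multiplication gives a real linear map $\mu_K:\Sym^2K\to\C^k$. Call $K$
\emph{good} if $\ker\mu_K$ has no nonzero real element of rank $\leq 3$. By
compactness, this is an open condition on $K$. Good subspaces exist: with
$y_i$ as in (\ref{rank3.prop}), take the space of all vectors
$\bigl(\lambda(y_1),\dots,\lambda(y_k)\bigr)$, where $\lambda$ runs through
the linear forms on $\C^{N+1}$.

Vectors $p_1,\dots,p_k$ spanning $\C^{n+1}$ with $p_{\sigma(i)}=\bar p_i$
define a real subspace
$$
K:=\Bigl\{c\in\C^k:\sum_i c_ip_i=0\Bigr\}
$$
of dimension $k-n-1=N+1$. It depends continuously on the $p_i$, and every
real subspace of this dimension arises in this way. So we can choose the
points $[p_i]\in\p^n$ to be general and such that $K$ is good. By
(\ref{open.lem}) it suffices to show that they lie on no real chain $C$ of
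degree $\leq d$.

Apply Section \ref{orbit.sec} with $G=\PGL_{n+1}(\C)$. There is only one
orbit, so all pairs are regular by (\ref{open.orbit.prop}.1) and induction.
Using (\ref{open.orbit.prop}.2) with each $[p_i]$ in the role of $x$, we see
that $C$ is irreducible of degree $d$ and smooth at every $[p_i]$.

Let $f:\Gamma\to C$ be the normalization. It is a real curve of genus $0$,
possibly without real points. Let $t_i\in\Gamma$ be the preimage of $[p_i]$.
The line bundle
$$
L:=\omega_\Gamma(t_1+\cdots+t_k)\otimes f^*\cO(-1)
$$
is defined over $\R$ and has degree $-2+k-d=2$. Through the inclusion
$\cO(-1)\subset\cO^{n+1}$, a section $\phi$ of $L$ is a $\C^{n+1}$-valued
$1$-form with at most simple poles at the $t_i$. Its residue at $t_i$ is
$c_i(\phi)p_i$, where $c_i(\phi)$ is the value of $\phi$ at $t_i$ in a fixed
trivialization of that fiber of $L$. The residues add up to zero, so we get a
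real linear map $c:H^0(\Gamma,L)\to K$. It is injective since $k>2$.

The kernel of $\Sym^2H^0(\Gamma,L)\to H^0(\Gamma,L^2)$ is spanned by a real
element of rank $3$, the equation of $\Gamma$ as a plane conic. Its image in
$\Sym^2K$ is a real element of rank $3$ in $\ker\mu_K$. This contradicts the
choice of $K$. \qed

\begin{cor}\label{points.cor}
Let $r\geq 2$ and $m\geq 0$, and assume that $r\leq 3$ or $m\leq 3$. The
following are equivalent.
\begin{enumerate}
\item There is a nonempty open set of real configurations of $mr+2$ points in
$\p^{2r-1}$ that lie on no real chain of degree $\leq m(r-1)+1$.
\item The number $m$ is odd.
\end{enumerate}
\end{cor}

Proof. If $m$ is even, then the degree is odd and the number of points is
even, so (1) fails by (\ref{parity.say}). For $m=1$ there are not even
complex solutions, since a connected curve of degree $\leq r$ spans at most a
$\p^r$. The other odd cases are (\ref{planes.thm}) with $r=2$, (\ref{P5.thm})
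and (\ref{m=3.thm}). \qed

\medskip

For all $m\geq 2$ the point problems do have complex solutions. Indeed,
$d\geq n$ in this range, so a general rational curve of degree $d$ in $\p^n$
has balanced normal bundle \cite{Sac80, Ran07}. This bundle is
$\cO(k-1)^{n-1}$, hence the deformations of the curve pass through $k$
general points.

\begin{rem}
We have not been able to remove the assumption $\min\{r,m\}\leq 3$ from
(\ref{points.cor}). To imitate Section \ref{P5.sec}, one would put the points
on the locus where a hypersurface of degree $r$ in $\p^{2r-1}$ has
multiplicity $r-1$. Elliptic normal curves are natural candidates for this
locus. For $r\geq 3$, however, they lie on surface scrolls whose rational
curves pass through too many of the points, and regularity fails.

The proofs of (\ref{planes.thm}) and (\ref{P5.thm}) also depend on the real
point $x$, and on all the other constraints, apart from the vertex, being
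non-real. They say nothing about the other types of real configurations, and
in particular nothing about $d$ conjugate pairs of points in $\p^3$.
\end{rem}

\end{document}
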